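\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\go}{\omega}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathring{\mathbf{c}}}
\newcommand{\bo}{\mathcal{O}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\sm}{\operatorname{sm}}
\newcommand{\lpm}{\operatorname{lpm}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{A Short Proof of the Han--Jiang--Shen--Zhuang Theorem on
Symmetric Canonical Quincunx Tight Framelets}
\author{Claude}
\date{Autonomous unpublished manuscript}
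\maketitle

\begin{abstract}
Han, Jiang, Shen and Zhuang showed that the square $[1-n,n]^2$ supports exactly
one quincunx low-pass filter with sum rules and linear-phase moments of order
$2n$. They extended it to a real-valued double canonical tight framelet filter
bank with symmetry, $n$ vanishing moments and no increase in support. We give a
short proof of this result. Uniqueness follows by testing the moment conditions
on one product of linear factors. Everything else is read off from one formula
in diagonal coordinates, which also corrects the signs in two of the stated
symmetry relations. The same formula shows that the smoothness exponents of the
family are asymptotic to $\kappa n$, where
$\kappa=2\log_2\frac{8}{5+\sqrt5}\approx0.2896$. Their unboundedness had been
supported by numerical evidence. We also prove directly the companion theorem of
these authors on $6$-multiple canonical framelets.
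\end{abstract}

\section{Introduction and motivations}\label{sec:intro}

This paper concerns compactly supported tight framelets for the quincunx
dilations $M$ and $N$, with symmetry under the group $D_4$ generated by two
reflections $R$ and $S$. Here
\[
M:=\begin{bmatrix}1&1\\1&-1\end{bmatrix},\qquad
N:=\begin{bmatrix}1&-1\\1&1\end{bmatrix},\qquad
R:=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
S:=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
We have $M^2=2I_2$, $MR=SM=N$ and $MS=RM$. Consequently,
\begin{equation}\label{normal}
MD_4M^{-1}=D_4\qquad\text{and}\qquad (N^\top)^j\in D_4M^j,\quad j\in\Z.
\end{equation}

A \emph{filter} is a finitely supported complex sequence $g$ on $\Z^d$, and its
\emph{symbol} is $\wh g(\go):=\sum_k g(k)e^{-ik\cdot\go}$. Write
$\bpi:=(\pi,\pi)$. Filters $a=b_0,b_1,\ldots,b_L$ on $\Z^2$ form a
\emph{quincunx tight framelet filter bank} if
\begin{equation}\label{tffb}
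\sum_{\ell=0}^L|\wh{b_\ell}(\go)|^2=1,\qquad
\sum_{\ell=0}^L\ol{\wh{b_\ell}(\go)}\,\wh{b_\ell}(\go+\bpi)=0,\qquad \go\in\R^2.
\end{equation}
If $\wh a(0)=1$ and $K\in\{M,N\}$, define
\begin{equation}\label{phipsi}
\wh{\phi^K}(\xi):=\prod_{j=1}^\infty\wh a((K^\top)^{-j}\xi),\qquad
\wh{\psi^K_\ell}(K^\top\go):=\wh{b_\ell}(\go)\,\wh{\phi^K}(\go),\quad
\ell=1,\ldots,L.
\end{equation}
We use the unitary extension principle of Ron and Shen \cite{RS} in the
following form (\cite[Lemma~2.1, Theorems~2.2 and~2.3]{Han03},
\cite[Corollary~12, Theorem~17]{Han12}). If $\wh a(0)=1$ and \eqref{tffb} holds,
then the functions in \eqref{phipsi} are compactly supported elements of
$L_2(\R^2)$ and form a \emph{tight $K$-framelet}. This means that the functions
$\phi^K(\cdot-k)$ and $2^{j/2}\psi_\ell^K(K^j\cdot-k)$, for $j\ge0$, $k\in\Z^2$
and $1\le\ell\le L$, form a Parseval frame of $L_2(\R^2)$.

The \emph{canonical partner} $g^\sharp$ of a filter $g$ on $\Z^2$ is given by
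\[
\wh{g^\sharp}(\go):=e^{-i\go_1}\ol{\wh g(\go+\bpi)},\qquad\text{that is,}\qquad
g^\sharp(k_1,k_2)=(-1)^{1+k_1+k_2}\,\ol{g(1-k_1,-k_2)}.
\]
A filter bank made of $s$ pairs $g,g^\sharp$ is called \emph{$s$-multiple
canonical}, or \emph{double canonical} if $s=2$. The terms of $g$ and $g^\sharp$
in the second sum of \eqref{tffb} cancel. For such a bank only the first identity
needs proof.

All $\bo$-terms in a continuous variable are taken at the origin. A filter $g$
on $\Z^2$ has order $m$ \emph{sum rules} if $\wh g(0)=1$ and
$\wh g(\go+\bpi)=\bo(\|\go\|^m)$. This condition is the same for $M$ and $N$. On
$\Z$, with dilation $2$, replace $\bpi$ by $\pi$. The filter has order $m$
\emph{linear-phase moments} with phase $z$ if
$\wh g(\go)=e^{-iz\cdot\go}+\bo(\|\go\|^m)$, and order $m$ \emph{vanishing
moments} if $\wh g(\go)=\bo(\|\go\|^m)$. The largest orders of the first two
kinds are denoted by $\sr(g)$ and $\lpm(g)$.

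For a filter or function $g$, a point $z\in\R^2$ and $E\in D_4$, we have
\begin{equation}\label{sym}
g(E(\cdot-z)+z)=\pm g\quad\Longleftrightarrow\quad G(E\,\cdot)=\pm G,
\qquad\text{where }G(\go):=e^{iz\cdot\go}\,\wh g(\go).
\end{equation}
We call $g$ \emph{$D_4$-symmetric about $z$} if this holds with the plus sign for
all $E\in D_4$.

Continuous compactly supported orthonormal quincunx wavelets cannot have
symmetry \cite{CD,Han04}, and this leads one to look for tight framelets with few
generators. Han, Jiang, Shen and Zhuang \cite{HJSZ} constructed a real-valued
family with three generators, symmetry, short support and arbitrarily many
vanishing moments. Their main result is \cite[Theorems~2.1 and~2.2]{HJSZ}; we use
the numbering of the July 2015 arXiv version throughout. Its proof has four
ingredients besides the verification of \eqref{tffb}:
\begin{enumerate}
\item[(i)] for existence, a description of all symmetric one-dimensional filters
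with linear-phase moments, and its transfer to two dimensions
\cite[Theorem~3.1, Proposition~3.1]{HJSZ};
\item[(ii)] for uniqueness, a selection of $2n^2$ monomials and the
nonsingularity of two bivariate Vandermonde matrices, taken from Han and Jia
\cite[Lemma~3.1]{HJ};
\item[(iii)] for vanishing moments, a general formula relating them to sum rules
and linear-phase moments \cite[Proposition~5.3]{Han13};
\item[(iv)] for the symmetry of the functions, the general theory in
\cite[Proposition~2.1]{Han04}.
\end{enumerate}
We know of no later proof. Step (ii) could also be based on the Lagrange
polynomials for checkerboard nodes of Cao, Ghimire and Wang \cite{CGW}, which are
built from orthogonal polynomials and Christoffel--Darboux identities.

Our goal is a proof that needs none of (i)--(iv). Instead of inverting a matrix,
we take a point of the support as far as possible from the diagonal and isolate
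it by a product of $2n-1$ linear factors. Unless the point is on the diagonal,
this product vanishes at the centre of the square, which contradicts the moment
conditions. The remaining assertions come from the single formula \eqref{key}.
Apart from the extension principle, we use only the two classical facts about
Daubechies filters recalled in Section~\ref{sec:double}.

The filters themselves are those of \cite{HJSZ}. So is the sum-of-squares
computation that verifies \eqref{tffb}, and the case of \eqref{key} giving
$\wh a$ occurs in their proof that $a$ is symmetric. Products of linear factors
are a classical tool in bivariate interpolation, going back to Radon and to
Chung and Yao; see \cite{GS}.

The paper is organized as follows. Section~\ref{sec:double} contains the complete
proof of the main result. It also states the growth rate of the smoothness
exponents, for which \cite{HJSZ} gives numerical values when $n\le10$.
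Section~\ref{sec:multiple} proves the main result of the second construction in
\cite{HJSZ}, their Theorem~4.4. The growth rate is established in
Appendix~\ref{sec:app}. Neither Section~\ref{sec:multiple} nor the appendix is
needed for Theorems~\ref{thm:a} and~\ref{thm:b}.

\section{Double canonical quincunx tight framelets supported on two diagonals}
\label{sec:double}

Fix $n\in\N$. The interpolatory filter $a^I_{2n}$ has the symbol
\begin{equation}\label{H}
H(t):=\cos^{2n}(t/2)\sum_{j=0}^{n-1}\binom{n-1+j}{j}\sin^{2j}(t/2),
\end{equation}
an even nonnegative trigonometric polynomial of degree $2n-1$. We recall two
facts from \cite[Section~6.1]{Dau}. First, $H(t)+H(t+\pi)=1$. Second, by the
Fej\'er--Riesz lemma, $H=|\wh{a^D}|^2$ for a real filter $a^D$ supported on $2n$
consecutive integers, a \emph{Daubechies filter}. Put
\[
U(t):=H(t)-H(t+\pi),\qquad V(t):=2e^{it}\,\wh{a^D}(t)\,\wh{a^D}(t+\pi).
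\]
Both functions change sign under $t\mapsto t+\pi$, and $U$ is real and even.
Since $U(t)=1-2H(t+\pi)$, $|V(t)|^2=4H(t)H(t+\pi)$ and $H(t+\pi)=\bo(t^{2n})$,
\begin{equation}\label{UV}
U^2+|V|^2=1,\qquad U(t)=1+\bo(t^{2n}),\qquad V(t)=\bo(|t|^n).
\end{equation}

Let $\bc:=(\frac12,\frac12)$ and $\bd:=(\frac12,-\frac12)$. We work in the
diagonal coordinates
\[
x:=\bc\cdot\go=\frac{\go_1+\go_2}{2},\qquad y:=\bd\cdot\go=\frac{\go_1-\go_2}{2}.
\]
The reflection $R$ interchanges $x$ and $y$, the reflection $S$ changes the sign
of $y$, and the shift by $\bpi$ adds $\pi$ to $x$.

Let $f$ be a trigonometric polynomial with $f(t+\pi)=-f(t)$. Then
$\wh{u_f}(2t):=e^{-it}f(t)$ defines a filter $u_f$ on $\Z$. Let $X_f$ be the
filter on $\Z^2$ which equals $u_f(j)/2$ at $(j,j)$ and $(j,1-j)$, $j\in\Z$, and
vanishes elsewhere. Thus
\[
\wh{X_f}(\go)=\tfrac12\big[\wh{u_f}(\go_1+\go_2)+\wh{u_f}(\go_1-\go_2)e^{-i\go_2}\big].
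\]
Substituting $\go_1=x+y$ and $\go_2=x-y$ gives
\begin{equation}\label{key}
\wh{X_f}(\go)=e^{-ix}\,\frac{f(x)+f(y)}{2},\qquad
\wh{X_f^\sharp}(\go)=e^{-iy}\,\frac{\ol{f(x)}-\ol{f(y)}}{2}.
\end{equation}
The low-pass filter $a^{2D}_{2n,2n}$ of \cite{HJSZ} is $X_U$, and their high-pass
filter $b_2$ is $X_V$.

\begin{theo}[{\cite[Theorem~2.1]{HJSZ}}]\label{thm:a}
Exactly one filter $a$ supported in $[1-n,n]^2$ has order $2n$ sum rules and
order $2n$ linear-phase moments with phase $\bc$. Moreover,
\begin{enumerate}
\item[{\rm(i)}] $a=X_U$; this filter is real-valued, and its support consists of
the $4n$ lattice points on the two diagonals of the square;
\item[{\rm(ii)}] $a$ is $D_4$-symmetric about $\bc$;
\item[{\rm(iii)}] $\phi^M$ is real-valued and $D_4$-symmetric about
$(\frac32,\frac12)$, and $\phi^N=\phi^M(\cdot+(1,1))$.
\end{enumerate}
\end{theo}

\begin{proof}
\emph{Existence.} Since $U$ is real, even and of degree at most $2n-1$, the
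filter $u_U$ is real and supported in $[1-n,n]$. Hence $X_U$ is real and
supported in the square. By \eqref{UV} and \eqref{key},
\[
\wh{X_U}(\go)=e^{-i\bc\cdot\go}+\bo(\|\go\|^{2n}),\qquad
|\wh{X_U}(\go+\bpi)|=\tfrac12|U(x)-U(y)|=\bo(\|\go\|^{2n}).
\]

\emph{Uniqueness.} Let $a$ be any filter with the required properties. Its
restrictions to the points with $k_1-k_2$ even and odd have the symbols
$\frac12[\wh a(\go)\pm\wh a(\go+\bpi)]=\frac12e^{-i\bc\cdot\go}+\bo(\|\go\|^{2n})$.
Comparing Taylor coefficients, we see that each restriction $g$ satisfies
\begin{equation}\label{moment}
\sum_k g(k)p(k)=\tfrac12\,p(\bc)\qquad
\text{for every polynomial $p$ of total degree less than $2n$.}
\end{equation}
The map $k\mapsto(k_1,1-k_2)$ preserves the square, fixes $\bc$ and exchanges the
two parities. So it suffices to determine the even restriction $g$, which is
nonzero by \eqref{moment}.

Choose $k^*\in\supp g$ with $r:=|k_1^*-k_2^*|$ maximal. Then $\supp g$ lies on
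the $r+1$ lines $k_1-k_2=-r,-r+2,\ldots,r$. The line through $k^*$ contains
$2n-r$ lattice points of the square. Let $p$ be the product of the linear forms
defining the other $r$ lines and the $2n-r-1$ vertical lines through the other
points. Then $p$ has degree $2n-1$ and vanishes on $\supp g$ except at $k^*$, so
\[
p(\bc)=2g(k^*)p(k^*)\ne0.
\]
If $r>0$, the diagonal $k_1=k_2$ is one of the other $r$ lines. It passes through
$\bc$, so $p(\bc)=0$, a contradiction. Hence $g$ is supported on the diagonal.
Taking for $p$ the Lagrange polynomials in $k_1$ now gives
\[
g(j,j)=\frac12\prod_{\substack{1-n\le l\le n\\ l\ne j}}\frac{1/2-l}{j-l}\ne0,
\qquad 1-n\le j\le n.
\]
This proves uniqueness and item (i).

\emph{Symmetry.} The function
$A(\go):=e^{i\bc\cdot\go}\wh a(\go)=\frac12[U(x)+U(y)]$ is unchanged by $R$ and
$S$, which is item (ii). By \eqref{normal} and
$\sum_{j\ge1}K^{-j}=(K-I_2)^{-1}$, for both $K=M$ and $K=N$ we have
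\begin{equation}\label{Phi}
\wh{\phi^K}(\xi)=e^{-i\bc_K\cdot\xi}\,\Phi(\xi),\qquad
\Phi(\xi):=\prod_{j=1}^\infty A(M^{-j}\xi),\qquad \bc_K:=(K-I_2)^{-1}\bc.
\end{equation}
The function $\Phi$ is real, and it is $D_4$-invariant by \eqref{normal}; in
particular it is even. Since $\bc_M=(\frac32,\frac12)$ and $\bc_N=\bc_M-(1,1)$,
item (iii) follows.
\end{proof}

We turn to the high-pass filters. For $E\in D_4$, let $\chi(E)$ be the product of
the two nonzero entries of $E$. This is the character with $\chi(R)=-1$ and
$\chi(S)=1$.

\begin{theo}[{\cite[Theorem~2.2]{HJSZ}}]\label{thm:b}
Let $a:=X_U$, $b_1:=a^\sharp$, $b_2:=X_V$ and $b_3:=b_2^\sharp$. Then
$\{a;b_1,b_2,b_3\}$ is a double canonical quincunx tight framelet filter bank
with the following properties.
\begin{enumerate}
\item[{\rm(i)}] The filters are real-valued, and for $k\in\Z^2$ and $E\in D_4$,
\begin{gather*}
b_1(E(k-\bd)+\bd)=\chi(E)\,b_1(k),\\
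b_2(k_1,1-k_2)=b_2(k),\qquad b_3(k_1,-1-k_2)=-b_3(k).
\end{gather*}
\item[{\rm(ii)}] The filter $b_1$ has order $2n$ vanishing moments, and $b_2,b_3$
have order $n$ vanishing moments.
\item[{\rm(iii)}] No $b_\ell$ has more nonzero coefficients than $a$. If $a^D$ is
indexed by $[1-n,n]$, then $\supp b_2\subseteq\supp a$, and the supports of
$b_1,b_3$ lie in $\supp a-(0,1)$.
\end{enumerate}
Moreover, with $\psi_\ell:=\psi_\ell^M$, the set $\{\phi^M;\psi_1,\psi_2,\psi_3\}$
is a tight $M$-framelet in $L_2(\R^2)$, and
\begin{gather*}
\psi_1(E(\cdot-(1,1))+(1,1))=\chi(E)\det(E)\,\psi_1,\qquad E\in D_4,\\
\psi_2(z_2+1,z_1-1)=\psi_2(z_1,z_2),\qquad \psi_3(z_2,z_1)=-\psi_3(z_1,z_2).
\end{gather*}
\end{theo}

\begin{proof}
By \eqref{key}, the parallelogram law and \eqref{UV},
\[
|\wh a|^2+|\wh{b_1}|^2+|\wh{b_2}|^2+|\wh{b_3}|^2
=\frac{U(x)^2+U(y)^2}{2}+\frac{|V(x)|^2+|V(y)|^2}{2}=1.
\]
So \eqref{tffb} holds, and the extension principle gives the tight framelet.

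The filter $u_V$ is real, since $\wh{u_V}(2t)=2\wh{a^D}(t)\wh{a^D}(t+\pi)$. Hence
all four filters are real. By \eqref{key}, the symbols of $b_1,b_2,b_3$ are the
phases $e^{-i\bd\cdot\go}$, $e^{-i\bc\cdot\go}$, $e^{-i\bd\cdot\go}$ times
\begin{equation}\label{three}
\tfrac12[U(x)-U(y)],\qquad \tfrac12[V(x)+V(y)],\qquad
\tfrac12\ol{[V(x)-V(y)]},
\end{equation}
respectively. Interchanging $x$ and $y$ multiplies these functions by $-1,1,-1$.
The first is also even in each variable. By \eqref{sym} this is item (i). Item
(ii) follows from \eqref{three} and \eqref{UV}.

If $a^D$ is supported in $[l,l+2n-1]$, then so is $u_V$. Thus $b_2$ has at most
$4n$ nonzero coefficients, and $\supp b_2\subseteq\supp a$ when $l=1-n$. Item
(iii) follows because $\supp g^\sharp=(1,0)-\supp g$ and
$\supp a=(1,1)-\supp a$.

Finally, put $\go=M^{-1}\xi$, so that $(x,y)=\xi/2$. By \eqref{Phi},
$\wh{\psi_\ell}(\xi)$ is the product of a phase, the $\ell$th function in
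\eqref{three}, and the $D_4$-invariant function $\Phi(M^{-1}\xi)$. The phase is
$e^{-iz\cdot\xi}$, where $z=M^{-1}(\bd+\bc_M)=(1,1)$ for $\ell=1,3$ and
$z=M^{-1}(\bc+\bc_M)=(\frac32,\frac12)$ for $\ell=2$. Acting on $\xi$, it is $S$
that interchanges $x$ and $y$, and $R$ that changes the sign of $y$. The
symmetries of $\psi_1,\psi_2,\psi_3$ now follow from \eqref{sym}.
\end{proof}

\begin{remark}
In the version of \cite{HJSZ} that we follow, the sign in the relations for $b_1$
and $\psi_1$ is printed as $\det(E)$. This cannot hold. For $E=S$ and $k=(1,0)$
it would give $b_1(1,0)=0$, whereas $b_1(1,0)=a(0,0)\ne0$. Likewise, the nonzero
function $\psi_1$ is symmetric under $R$, although $\det R=-1$. The group and the
centres are as stated there; only the signs change.
\end{remark}

We next consider smoothness. Let $a$ be a filter on $\Z^d$ with $\wh a(0)=1$, and
let $K=2$ if $d=1$ and $K\in\{M,N\}$ if $d=2$. Put
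\[
P_J(\go):=\prod_{j=0}^{J-1}\wh a((K^\top)^j\go),\qquad
\Delta_\mu(\go):=\prod_{l=1}^d(1-e^{-i\go_l})^{\mu_l},\qquad
w(\go):=\max_{1\le l\le d}|\sin(\go_l/2)|.
\]
All norms $\|\cdot\|_p$ below use the normalized measure on $[0,2\pi]^d$. By
Parseval's identity, the \emph{smoothness exponent} of \cite{Han03b,HJSZ} is
$\sm(a,K)=\frac d2-d\log_2\rho(a,K)$, where
\begin{equation}\label{rho}
\rho(a,K):=2\max_{|\mu|=\sr(a)}\limsup_{J\to\infty}\|\Delta_\mu P_J\|_2^{1/J}
=2\limsup_{J\to\infty}\|w^{\sr(a)}P_J\|_2^{1/J}.
\end{equation}
The function $\phi^K$ belongs to the Sobolev space of order $\tau$ for every
$\tau<\sm(a,K)$; see \cite{Han03b}. If $a$ is $D_4$-symmetric, then $|P_J|$ is
the same for $M$ and $N$ by \eqref{normal}, so $\sm(a,M)=\sm(a,N)$. The
trigonometric polynomial $\Delta_\mu P_J$ has at most a constant times $2^J$
terms. Hence, with $C$ independent of $J$,
\begin{equation}\label{nik}
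\|\Delta_\mu P_J\|_\infty\le C2^{J/2}\|\Delta_\mu P_J\|_2,\qquad
\|\Delta_\mu P_J\|_2\le C2^{J/2}\|\Delta_\mu P_J\|_1.
\end{equation}

\begin{theo}\label{thm:sm}
Let $a_n$ be the filter of Theorem~\ref{thm:a}, and let
$\kappa:=2\log_2\frac{8}{5+\sqrt5}$. Then
\[
\sm(a_n,M)=\sm(a_n,N)\ge\kappa n-1,\qquad
\lim_{n\to\infty}\frac{\sm(a_n,M)}{n}=\kappa.
\]
The functions $\phi^M,\psi_1,\psi_2,\psi_3$ belong to $C^r(\R^2)$ for every
integer $r$ with $0\le r<\kappa n-2$.
\end{theo}

The proof is in Appendix~\ref{sec:app}. We close the section with an example.

\begin{example}
For $n=2$ we have $U(t)=\frac98\cos t-\frac18\cos3t$. Take
$a^D=\frac18(1-\sqrt3,\,3-\sqrt3,\,3+\sqrt3,\,1+\sqrt3)$ on $\{-1,0,1,2\}$. On
the same index set,
\[
u_U=\tfrac1{16}(-1,\,9,\,9,\,-1),\qquad
u_V=\tfrac1{16}(\sqrt3-2,\ 6-\sqrt3,\ -6-\sqrt3,\ 2+\sqrt3).
\]
The entries of $u_U$ are the cubic Lagrange weights at $1/2$, as the uniqueness
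proof predicts. Placing half of each sequence on both diagonals of $[-1,2]^2$
gives the filters $a$ and $b_2$ of \cite[Example~2.2]{HJSZ}.
\end{example}

\section{Multiple canonical quincunx tight framelets from tensor products}
\label{sec:multiple}

The second construction in \cite{HJSZ} uses the filters $g\otimes h$ with symbol
$\wh g(\go_1)\wh h(\go_2)$. Its smoothness estimate rests on
\cite[Theorem~4.2]{HJSZ}, which compares spectral radii of differences of all
intermediate orders. We keep the splitting formulas, the factorization and the
Cauchy--Schwarz step of \cite{HJSZ}, and replace that comparison by a pointwise
inequality. A filter on $\Z$ \emph{has symmetry} if it is symmetric or
antisymmetric about a point.

\begin{theo}[{\cite[Theorem~4.4]{HJSZ}}]\label{thm:six}
Let $a$ be a real filter on $\Z$ with symmetry such that $\wh a(0)=1$ and
$|\wh a(t)|^2+|\wh a(t+\pi)|^2\le1$. Put $b_0:=u_0:=a$. There are real filters
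$b_1,b_2,b_3,u_1,u_2$ with symmetry such that
\begin{equation}\label{oneD}
\wh{b_{2j+1}}(t)=e^{-it}\,\ol{\wh{b_{2j}}(t+\pi)}\quad(j=0,1),\qquad
\sum_{j=0}^3|\wh{b_j}|^2=\sum_{k=0}^2|\wh{u_k}|^2=1.
\end{equation}
For any such choice, the filters $b_{2j}\otimes u_k$, with $j=0,1$ and $k=0,1,2$,
and their canonical partners form a $6$-multiple canonical quincunx tight
framelet filter bank. Moreover,
\begin{enumerate}
\item[{\rm(i)}] the low-pass filter $a\otimes a$ is real and $D_4$-symmetric,
$\sr(a\otimes a)\ge2\sr(a)$, and
$\sm(a\otimes a,M)=\sm(a\otimes a,N)\ge2\sm(a,2)$;
\item[{\rm(ii)}] the eleven high-pass filters are real, have symmetry in each
variable, and have at least $\lpm(a)/2$ vanishing moments;
\item[{\rm(iii)}] for $a=a^I_{2n}$, the low-pass filter has order $4n$ sum rules,
and the associated tight $M$- and $N$-framelets have symmetry, $n$ vanishing
moments and smoothness exponents tending to infinity with $n$.
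\end{enumerate}
\end{theo}

\begin{proof}
By the Fej\'er--Riesz lemma there are trigonometric polynomials $F,G$ with real
coefficients such that $|F(2t)|^2=1-|\wh a(t)|^2-|\wh a(t+\pi)|^2$ and
$|G|^2=1-|\wh a|^2$. Set
\[
\wh{b_2}(t):=\tfrac12\big[F(2t)+e^{-it}\ol{F(2t)}\big],\qquad
\wh{u_k}(t):=\tfrac12\big[G(t)-(-1)^ke^{-it}\ol{G(t)}\big],\quad k=1,2.
\]
These filters are real and have symmetry about $1/2$. Define $b_1,b_3$ by
\eqref{oneD}. The two sums in \eqref{oneD} equal $1$ by the parallelogram law.

For any filters as in \eqref{oneD}, the partner of $b_{2j}\otimes u_k$ has the
symbol $\wh{b_{2j+1}}(\go_1)\ol{\wh{u_k}(\go_2+\pi)}$. Summing squares over $k$
and then over $j$ gives \eqref{tffb}. Reality, symmetry and
$\sr(a\otimes a)\ge2\sr(a)$ are immediate from the product form. By \eqref{tffb},
every high-pass filter $b$ satisfies
\[
|\wh b(\go)|^2\le1-|\wh a(\go_1)\wh a(\go_2)|^2=\bo(\|\go\|^{\lpm(a)}),
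\]
which proves item (ii).

For the smoothness, let $m:=\sr(a)$, $q_J(t):=\prod_{j<J}\wh a(2^jt)$ and
$\varepsilon_J:=\|\sin^m(t/2)\,q_J(t)\|_2$. Since $q_J(t)=\wh a(t)q_{J-1}(2t)$,
averaging over $t$ and $t+\pi$ gives $\|q_J\|_2^2\le\frac12\|q_{J-1}\|_2^2$.
Hence $\|q_J\|_2^2\le2^{-J}$. For the filter $a\otimes a$ and $K=M$ we have
$P_{2J}=Q_1Q_2$, where
\[
Q_1(\go):=q_J(\go_1)\,q_J(\go_1+\go_2),\qquad
Q_2(\go):=q_J(\go_2)\,q_J(\go_1-\go_2).
\]
In each $Q_l$ the two arguments $s,t$ are unimodular coordinates on the torus,
and $w(\go)\le|\sin(s/2)|+|\sin(t/2)|$. Therefore
$\|w^mQ_l\|_2\le2^{m+1}2^{-J/2}\varepsilon_J$. For
$|\mu|=\sr(a\otimes a)\ge2m$, \eqref{nik} and the Cauchy--Schwarz inequality give
\[
\|\Delta_\mu P_{2J}\|_2\le C'2^J\|w^{2m}P_{2J}\|_1
\le C'2^J\|w^mQ_1\|_2\|w^mQ_2\|_2\le C''\varepsilon_J^2.
\]
Since $|P_{2J+1}|\le|P_{2J}|$, we get $\rho(a\otimes a,M)\le\rho(a,2)$ from
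\eqref{rho}. This is the inequality $\sm(a\otimes a,M)\ge2\sm(a,2)$, and item (i)
is proved.

The filter $a^I_{2n}$ satisfies the hypotheses because $H\ge0$ and
$H(t)+H(t+\pi)=1$. It has sum rules and linear-phase moments of order $2n$, and
$\sm(a^I_{2n},2)\to\infty$ by \cite[Section~7.1]{Dau}. Formula \eqref{Phi} uses
only the $D_4$-symmetry of the low-pass filter, so it applies to $a\otimes a$
with its own centre. With \eqref{phipsi} and \eqref{sym}, it transfers the
symmetries of the filters to the functions. Item (iii) now follows from items (i)
and (ii).
\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm:sm}}\label{sec:app}

We estimate the product $P_J$ along orbits of the dilation. Grouping factors in
blocks of length one or two, and testing sharpness on an invariant cycle, follow
the one-dimensional analysis in \cite[Section~7.1]{Dau} and \cite{CC}. Adding a
telescoping term is a standard device of ergodic optimization. Put
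\[
\theta:=\sin^2(2\pi/5)=\frac{5+\sqrt5}{8},\qquad \lambda:=\cot(2\pi/5).
\]
Then $\kappa=-2\log_2\theta$, and we shall use the numerical bounds
\begin{equation}\label{num}
-\log\theta<0.101<0.102<\lambda\pi/10<0.103.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sm}]
Write $a=a_n$. The functions $|\wh a|$ and $w$ are invariant under $D_4$ and
$2\pi\Z^2$. By \eqref{normal} we may therefore work on the triangle
$0\le t\le s\le\pi$, with $\go=(s,t)$. There $M$ induces the map
\[
T(s,t):=\big(\min(s+t,\,2\pi-s-t),\ s-t\big),
\]
and $w=\sin(s/2)$, $w\circ T=\sin x$, where $x=(s+t)/2$ and $y=(s-t)/2$. Define
$h(0,0):=1/2$ and
\[
h(s,t):=\begin{cases}\sin^2(s/2)/\sin^2x,&0<s+t\le\pi,\\
\sin^2(s/2),&s+t\ge\pi.\end{cases}
\]
Then $0<h\le1$. We first show that
\begin{equation}\label{step}
|\wh a|\,w^{2n}\le h^n\,(w\circ T)^{2n}.
\end{equation}
For $s+t\le\pi$ this follows from $|\wh a|\le1$. For $s+t\ge\pi$, \eqref{key}
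gives $|\wh a|=|H(x)-H(\pi-y)|$, with $\pi/2\le x\le\pi-y\le\pi$. By \eqref{H},
\[
\frac{H(\tau)}{\sin^{2n}\tau}
=4^{-n}\sum_{j=0}^{n-1}\binom{n-1+j}{j}\sin^{2(j-n)}(\tau/2)
\]
decreases on $[\pi/2,\pi)$ from the value $H(\pi/2)=1/2$. Hence
$0\le H(\tau)\le\sin^{2n}\tau$ on $[\pi/2,\pi]$. Both $H(x)$ and $H(\pi-y)$ thus
lie in $[0,\sin^{2n}x]$, and \eqref{step} follows.

Next put $L(s,t):=\lambda(2s-t)/5$. We claim that
\begin{align}
\log h&\le\log\theta+L-L\circ T &&\text{if } s\ge\pi/2,\label{one}\\
\log h+\log(h\circ T)&\le2\log\theta+L-L\circ T^2 &&\text{if } s<\pi/2.\label{two}
\end{align}
If $s+t\ge\pi$, then $L-L\circ T=\lambda(s-4\pi/5)$. So \eqref{one} says that the
concave function $\log\sin^2(s/2)$ lies below its tangent at $4\pi/5$.

If $s\ge\pi/2$ and $s+t\le\pi$, then $L-L\circ T=\lambda(s-4t)/5$. As $\log h$ is
convex in $t$, it suffices to check $t=\pi-s$ and $t=0$. The first case was just
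treated. The second reads $0\le\log\theta+\lambda s/5$ and holds by \eqref{num}.

If $s<\pi/2$, then $T^2(s,t)=(2s,2t)$. The left side of \eqref{two} equals
$-\log(4\cos^2(s/2))\le-\log2$. By \eqref{num}, the right side is
$2\log\theta-L\ge2\log\theta-\lambda\pi/5>-0.41>-\log2$. This proves the claim.

Cut the orbit $\go,T\go,\ldots,T^{J-1}\go$ from left to right into blocks. A block
has length one if its first point has $s\ge\pi/2$, and length two otherwise. At
most one point remains at the end, and there we use $h\le1$. When \eqref{one} and
\eqref{two} are summed over the blocks, the terms in the bounded function $L$
telescope. Hence $\prod_{j<J}h(T^j\go)\le C\theta^J$ for an absolute constant
$C$. Iterating \eqref{step}, we obtain
\begin{equation}\label{decay}
w(\go)^{2n}\,|P_J(\go)|\le C^n\theta^{nJ},\qquad \go\in\R^2,\ J\ge0.
\end{equation}
Since $\sr(a)\ge2n$, \eqref{rho} gives $\rho(a,M)\le2\theta^n$, that is,
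$\sm(a,M)\ge\kappa n-1$.

Every $\xi$ with $\|\xi\|\ge1$ equals $M^J\go$ for some $J\ge0$ and
$1\le\|\go\|<\sqrt2$. On this annulus $w$ is bounded below, and
$|\wh{\phi^M}(\xi)|\le|P_J(\go)|$. So \eqref{decay} gives
$|\wh{\phi^M}(\xi)|\le C_n\|\xi\|^{-\kappa n}$. Thus $\phi^M\in C^r$ for
$r<\kappa n-2$, and the same holds for each $\psi_\ell$ by \eqref{phipsi}.

For the upper bound, observe that $T$ fixes $\go^*:=(4\pi/5,2\pi/5)$ and that
$\Delta_\mu(\go^*)\ne0$. Hence $|P_J(\go^*)|=|\wh a(\go^*)|^J$, and \eqref{nik}
gives $\rho(a,M)\ge\sqrt2\,|\wh a(\go^*)|$. Equivalently,
$\sm(a,M)\le-2\log_2|\wh a(\go^*)|$. Keeping only the last term of \eqref{H} in
$H(3\pi/5)$, we find
\[
|\wh a(\go^*)|\ge H(3\pi/5)-H(4\pi/5)
\ge\binom{2n-2}{n-1}\Big(\frac\theta4\Big)^n-\sin^{2n}\frac{4\pi}{5}
\ge\frac{\theta^n}{8n}-\sin^{2n}\frac{4\pi}{5}.
\]
Since $\sin^2(4\pi/5)<\theta$, it follows that
$\limsup_{n\to\infty}\sm(a_n,M)/n\le\kappa$.
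\end{proof}

\begin{thebibliography}{99}

\bibitem{CGW} L.~Cao, S.~Ghimire and X.-S.~Wang, Bivariate Lagrange interpolation
at the checkerboard nodes, arXiv:2107.06380 (2021).

\bibitem{CC} A.~Cohen and J.-P.~Conze, R\'egularit\'e des bases d'ondelettes et
mesures ergodiques, \emph{Rev. Mat. Iberoamericana} \textbf{8} (1992), 351--365.

\bibitem{CD} A.~Cohen and I.~Daubechies, Non-separable bidimensional wavelet
bases, \emph{Rev. Mat. Iberoamericana} \textbf{9} (1993), 51--137.

\bibitem{Dau} I.~Daubechies, \emph{Ten Lectures on Wavelets}, SIAM, Philadelphia,
1992.

\bibitem{GS} M.~Gasca and T.~Sauer, Polynomial interpolation in several
variables, \emph{Adv. Comput. Math.} \textbf{12} (2000), 377--410.

\bibitem{Han03} B.~Han, Compactly supported tight wavelet frames and orthonormal
wavelets of exponential decay with a general dilation matrix, \emph{J. Comput.
Appl. Math.} \textbf{155} (2003), 43--67.

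\bibitem{Han03b} B.~Han, Vector cascade algorithms and refinable function vectors
in Sobolev spaces, \emph{J. Approx. Theory} \textbf{124} (2003), 44--88.

\bibitem{Han04} B.~Han, Symmetric multivariate orthogonal refinable functions,
\emph{Appl. Comput. Harmon. Anal.} \textbf{17} (2004), 277--292.

\bibitem{Han12} B.~Han, Nonhomogeneous wavelet systems in high dimensions,
\emph{Appl. Comput. Harmon. Anal.} \textbf{32} (2012), 169--196.

\bibitem{Han13} B.~Han, Properties of discrete framelet transforms, \emph{Math.
Model. Nat. Phenom.} \textbf{8} (2013), 18--47.

\bibitem{HJ} B.~Han and R.-Q.~Jia, Quincunx fundamental refinable functions and
quincunx biorthogonal wavelets, \emph{Math. Comp.} \textbf{71} (2002), 165--196.

\bibitem{HJSZ} B.~Han, Q.~Jiang, Z.~Shen and X.~Zhuang, Symmetric canonical
quincunx tight framelets with high vanishing moments and smoothness, \emph{Math.
Comp.} \textbf{87} (2018), 347--379; arXiv:1507.07492.

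\bibitem{RS} A.~Ron and Z.~Shen, Affine systems in $L_2(\R^d)$: the analysis of
the analysis operator, \emph{J. Funct. Anal.} \textbf{148} (1997), 408--447.

\end{thebibliography}

\end{document}
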